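\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\BS}{\operatorname{BS}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\title{Matrices that are invertible in every finite quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a finitely presented residually finite group need not have finitely detectable units in the sense of Sikorav, and we determine which Baumslag--Solitar groups do. We also establish the property for all virtually residually poly-$\Z$ groups.
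\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a group. Following Sikorav \cite[Section~7]{Si19} we call a square matrix over $\Z[G]$ \emph{finitely invertible} if it becomes invertible over $\Z[G/H]$ for every normal subgroup $H$ of finite index. We say that $G$ has \emph{finitely detectable units} if every finitely invertible matrix, of any size, is invertible over $\Z[G]$.

A group with finitely detectable units has to be residually finite. In the other direction, polycyclic groups have the property by a theorem of Roseblade \cite{Ro73}. Sikorav \cite{Si19} treats groups that are virtually residually torsion-free nilpotent. He uses the version of the property for Novikov rings to show that, for most closed $3$-manifolds, twisted Alexander polynomials decide whether a real cohomology class is fibered. For integral classes this had been proved by Friedl--Vidussi \cite{FV11,FV13}.

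Sikorav's work leaves open whether residual finiteness is also sufficient, at least for finitely presented groups. We will see that it is not, and that the property depends on arithmetic even among the simplest one-relator groups. Recall that for non-zero integers $m,n$ the Baumslag--Solitar group is
\[ \BS(m,n)=\langle a,t\mid ta^mt^{-1}=a^n\rangle .\]
By Meskin \cite{Me72} it is residually finite if and only if $|m|=|n|$ or $|m|=1$ or $|n|=1$. Our main result is the following.

\begin{theorem}\label{mainthm}
For non-zero integers $m,n$ the following two conditions are equivalent:
\begin{enumerate}
\item $\BS(m,n)$ has finitely detectable units,
\item either $|m|=|n|$, or one of $|m|,|n|$ equals $1$ and the other is a prime power.
\end{enumerate}
\end{theorem}

Thus $\BS(1,6)$, which is a torsion-free, metabelian, linear one-relator group, does not have finitely detectable units. The counterexample is very simple: the element $1-a+a^2$ is a unit in every finite quotient, but it is not a unit. Most of the work lies in the positive direction, where we also prove a general result. A group is \emph{poly-$\Z$} if it has a finite subnormal series with infinite cyclic factors.

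\begin{theorem}\label{thm:polyz}
Every virtually residually poly-$\Z$ group has finitely detectable units.
\end{theorem}

This class contains both the virtually polycyclic groups and the finitely generated virtually residually torsion-free nilpotent groups. It also contains every semidirect product $N\rtimes\Z$ with $N$ finitely generated and residually torsion-free nilpotent, as one sees by dividing out the terms of the rational lower central series of $N$. In particular the theorem applies to the mapping torus of any automorphism of a finitely generated free group or right-angled Artin group. We do not have a characterization that is valid for all residually finite groups.

The counterexample has a topological consequence. By \cite{FV13}, a non-fibered integral class on a closed orientable $3$-manifold has a vanishing twisted Alexander polynomial. Hence some finite cover of the associated infinite cyclic cover has infinitely generated homology. In high dimensions this fails, even for torsion-free linear fundamental groups.

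\begin{corollary}\label{cor:fiber}
For every $d\geq 6$ there is a closed orientable smooth $d$-manifold $M$ with $\pi_1(M)=\BS(1,6)\times\Z$ such that the projection $\phi\colon\pi_1(M)\to\Z$ onto the second factor has the following properties:
\begin{enumerate}
\item every finite cover of the infinite cyclic cover defined by $\phi$ has finitely generated integral homology,
\item $\phi$ is not induced by a fibration $M\to S^1$.
\end{enumerate}
\end{corollary}

Section~\ref{section:basics} collects some basic facts about finitely invertible matrices and two lemmas on polynomials. Theorem~\ref{thm:polyz} is proved in Section~\ref{section:polyz}. The two implications of Theorem~\ref{mainthm} are the subject of Sections~\ref{section:12} and~\ref{section:21}, and the corollary is deduced in Section~\ref{section:fiber}.

\subsection*{Conventions.}
All groups are countable and all modules are left modules. We write $\overline{\F}_p$ for an algebraic closure of the field with $p$ elements and $\Phi_r$ for the $r$-th cyclotomic polynomial.

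\section{Finitely invertible matrices}\label{section:basics}

\subsection{Basic results about finitely invertible matrices}
The lemmas in this subsection are elementary or well known, compare \cite[Section~7]{Si19}. The first one allows us to work with rational coefficients.

\begin{lemma}\label{lem:rational}
Let $G$ be residually finite and let $A$ be a finitely invertible matrix over $\Z[G]$. If $A$ has a left inverse over $\Q[G]$, then $A$ is invertible over $\Z[G]$.
\end{lemma}

\begin{proof}
Suppose that $BA=I$. In any finite quotient the image of $B$ is the inverse of the image of $A$. So the image of $B$ is integral and the image of $AB-I$ is zero. Now take a finite quotient that is injective on the supports of the entries of $B$ and of $AB-I$.
\end{proof}

\begin{lemma}\label{lem:subgroup}
Let $H$ be a subgroup of $G$. If $u\in\Z[H]$ has a left inverse in $\Z[G]$, then it has a left inverse in $\Z[H]$.
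\end{lemma}

\begin{proof}
The map $\Z[G]\to\Z[H]$ that discards the group elements outside of $H$ commutes with right multiplication by $\Z[H]$. Apply it to the equation $vu=1$.
\end{proof}

\begin{lemma}\label{lem:rf}
A group with finitely detectable units is residually finite.
\end{lemma}

\begin{proof}
Let $g$ be an element that dies in every finite quotient. Then $2-g$ is finitely invertible, so by Lemma~\ref{lem:subgroup} it is a unit in $\Z[\langle g\rangle]$. This is impossible if $g$ has infinite order. If $g$ has order $r$, then multiplication by $2-g$ on $\Z[\langle g\rangle]$ has determinant $2^r-1$, whence $r=1$.
\end{proof}

\begin{lemma}\label{lem:virtual}
If a finite-index subgroup $H$ of $G$ has finitely detectable units, then so does $G$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rf} the group $H$, and thus $G$, is residually finite. Let $A$ be a finitely invertible $k\times k$-matrix over $\Z[G]$. Right multiplication by $A$ is an endomorphism of the finitely generated free $\Z[H]$-module $\Z[G]^k$. We denote its matrix by $A'$. Any finite-index normal subgroup $K$ of $H$ contains a finite-index normal subgroup $L$ of $G$. Since $\Z[H/L]\otimes_{\Z[H]}\Z[G]=\Z[G/L]$, the matrix $A'$ is invertible over $\Z[H/L]$, hence also over $\Z[H/K]$. By our hypothesis $A'$ is therefore invertible. So right multiplication by $A$ is onto, which means that $A$ has a left inverse. We conclude with Lemma~\ref{lem:rational}.
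\end{proof}

\begin{lemma}\label{lem:polycyclic}
Polycyclic groups have finitely detectable units.
\end{lemma}

\begin{proof}
Let $G$ be polycyclic, in particular residually finite. Roseblade's theorem \cite{Ro73}, which completes work of P.~Hall, says that every simple $\Z[G]$-module is finite. Let $A$ be a finitely invertible $k\times k$-matrix. The group $G$ acts on any finite module through a finite quotient, so $\Z[G]^k/\Z[G]^kA$ has no non-zero finite quotient module. Being finitely generated and without a simple quotient, it is zero. Thus $A$ has a left inverse and Lemma~\ref{lem:rational} applies.
\end{proof}

\subsection{Polynomials evaluated at roots of unity}
The dichotomy in Theorem~\ref{mainthm} comes from the contrast between the next two lemmas. The first is a special case of the classical formula for resultants of cyclotomic polynomials \cite{Ap70}.

\begin{lemma}\label{lem:twoprimes}
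Let $p\ne q$ be primes and let $r\geq 1$ be coprime to $pq$. Then $\Phi_{pq}(x)$ is a unit in $\Z[x]/(x^r-1)$.
\end{lemma}

\begin{proof}
Otherwise $\Phi_{pq}(x)$ lies in a maximal ideal, so there is an element $z$ of a field with $z^r=1$ and $\Phi_{pq}(z)=0$. Then $z^{pq}=1$, and hence $z=1$. But $\Phi_{pq}(1)=1$.
\end{proof}

The second lemma is related to Kaminski's theorem \cite{Ka88} on integral polynomials whose values at many roots of unity are units.

\begin{lemma}\label{lem:oneprime}
Let $p$ be a prime and let $F\in\Q[x^{\pm1}]$. Suppose that
\[ \prod_{\zeta^r=1}F(\zeta)=\pm1\]
for every $r\geq1$ that is coprime to $p$. Then $F=\pm x^j$ for some $j\in\Z$.
\end{lemma}

\begin{proof}
After multiplying by a power of $x$ we have $F=cf$, where $c\in\Q\setminus\{0\}$ and where $f\in\Z[x]$ is primitive with $f(0)\neq0$. We put $\Delta_r=\prod_{\zeta^r=1}f(\zeta)$, so that $\Delta_r=\pm c^{-r}$ whenever $p\nmid r$.

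Let $q$ be any prime. Choose a prime $r\neq p,q$ that exceeds the multiplicative orders of the non-zero roots of $f$ in $\overline{\F}_q$. Then $\Phi_r$ and $f$ have no common root in $\overline{\F}_q$, so their resultant $\Delta_r/\Delta_1=\pm c^{1-r}$ is an integer coprime to $q$. As $q$ was arbitrary we obtain $c=\pm1$. Thus $\Delta_r=\pm1$ whenever $p\nmid r$.

Now write $f=b\prod_i(x-\alpha_i)$ over $\C$ and put $\mu=|b|\prod_i\max\{1,|\alpha_i|\}$. No $\alpha_i$ equals $1$, because $\Delta_1\neq0$. By recurrence in a compact torus there is a sequence of integers $r\equiv1 \bmod p$, tending to infinity, along which $\alpha_i^r\to\alpha_i$ for all $i$ with $|\alpha_i|=1$. Along this sequence
\[ \frac{1}{\mu^r}=\frac{|\Delta_r|}{\mu^r}=\frac{|b|^r\prod_i|\alpha_i^r-1|}{\mu^r}\longrightarrow\prod_{|\alpha_i|=1}|\alpha_i-1|>0.\]
It follows that $\mu=1$. Therefore $b=\pm1$ and $f(0)=\pm1$. If $f$ had positive degree, then it would have a non-zero root in $\overline{\F}_p$. The order $r$ of this root would be coprime to $p$, and $p$ would divide $\Delta_r=\pm 1$. So $f=\pm1$.
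\end{proof}

\section{Residually poly-$\Z$ groups}\label{section:polyz}
In this section we prove Theorem~\ref{thm:polyz}. By Lemma~\ref{lem:polycyclic} a finitely invertible matrix has an inverse over every poly-$\Z$ quotient. The difficulty is that the supports of these inverses could a priori grow without bound.

\subsection{An ultraproduct of division rings}
We use the following standard facts. Subgroups and finite products of poly-$\Z$ groups are poly-$\Z$, and a non-trivial poly-$\Z$ group maps onto $\Z$. The rational group ring of a poly-$\Z$ group is a Noetherian domain, so it has an Ore division ring of fractions.

Let $G$ be residually poly-$\Z$. We pick a descending sequence of normal subgroups $K_j$ with trivial intersection such that each $G_j=G/K_j$ is poly-$\Z$. We denote by $D_j$ the division ring of fractions of $\Q[G_j]$. We fix a non-principal ultrafilter $\mathcal{U}$ on the index set and we form the ultraproducts
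\[ \cA=\prod\nolimits_{\mathcal U}\Q[G_j]\quad\subset\quad \cD=\prod\nolimits_{\mathcal U}D_j.\]
Then $\cD$ is a division ring, of the kind used in \cite{Ja21}. Any finite subset of $G$ injects into $G_j$ for large $j$, so we can view $\Q[G]$ as a subring of $\cA$. We denote by $D$ the division subring of $\cD$ generated by $\Q[G]$. The theorem will be a consequence of the next proposition.

\begin{proposition}\label{prop:intersection}
We have $D\cap\cA=\Q[G]$.
\end{proposition}

Let $H$ be a non-trivial subgroup of $G$ and let $H_j$ be its image in $G_j$. Some $H_j$ is non-trivial, so there is an epimorphism $\phi\colon H\to\Z$ that factors through $H_j$ for all large $j$. We only consider such $j$. We pick $t\in H$ with $\phi(t)=1$. Let $N_j$ be the image of $\ker\phi$ in $H_j$, let $E_j\subset D_j$ be the division ring of fractions of $\Q[N_j]$, and let $\cE=\prod_{\mathcal U}E_j$.

We have $H_j=N_j\rtimes\langle t\rangle$. Clearing denominators shows that the powers of $t$ are left linearly independent over $E_j$, hence they are left linearly independent over $\cE$. Moreover $t\cE t^{-1}=\cE$. Consequently the division subring $\cE(t)\subset\cD$ generated by $\cE$ and $t$ is the Ore division ring of fractions of the skew polynomial ring $\cE[t]$. It contains $H$, and it embeds in the ring $\cE((t))$ of skew Laurent series. If $x\in\cE(t)$ has the expansion $\sum_i e_it^i$, then we refer to the elements $e_it^i\in\cD$ as the \emph{components} of $x$.

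\begin{lemma}\label{lem:components}
Every $x\in\cE(t)\cap\cA$ is the sum of finitely many components, and all of its components lie in $\cA$.
\end{lemma}

\begin{proof}
We represent $x$ by elements $x_j\in\Q[G_j]$. There are $v,w\in\cE[t]$ with $v\ne0$ and $vx=w$. Let $d$ be a bound for their degrees. Passing to representatives and clearing denominators on the left we obtain, for $\mathcal U$-almost all $j$, an equation $v_jx_j=w_j$ with
\[ v_j,w_j\in\bigoplus_{i=0}^d\Q[N_j]t^i\quad\mbox{and}\quad v_j\neq0.\]
Left multiplication by $v_j$ is injective and it respects the decomposition of $\Q[G_j]$ according to the cosets $H_jg$. Hence $x_j\in\Q[H_j]$. Comparing the highest and the lowest powers of $t$ we see that $x_j\in\bigoplus_{|i|\le d}\Q[N_j]t^i$. Since $d$ does not depend on $j$, it follows that $x=\sum_{|i|\le d}e_it^i$ with $e_i\in\prod_{\mathcal U}\Q[N_j]\subset\cE\cap\cA$.
\end{proof}

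\subsection{The complexity of a rational expression}
We will apply Lemma~\ref{lem:components} repeatedly, and we need to know that this process ends. To this end we use the induction on complexity that goes back to Hughes \cite{Hu70} and Dicks--Herbera--S\'anchez \cite{DHS04}. Lemma~\ref{lem:descent} below is a version of a result of Jaikin-Zapirain and L\'opez-\'Alvarez \cite[Section~4]{JL20}. We include a proof.

We define formal \emph{terms} and \emph{sums} recursively. Each of them has an evident \emph{value} in $D$.
\begin{enumerate}
\item A term is an expression $T=\lambda U_1^{-1}\cdots U_r^{-1}g$, where $r\geq0$, $\lambda\in\Q$, $g\in G$, and where the $U_i$ are reduced sums with non-zero value. We call $g$ the \emph{tail} and the $U_i$ the \emph{denominators} of $T$.
\item A sum is an expression $S=T_1+\dots+T_s$, where $s\geq0$ and where the $T_i$ are terms. It is \emph{reduced} if $s\geq1$ and the tail of $T_1$ is $1$.
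\end{enumerate}
The \emph{letters} of an expression are the tails that occur in it, at any depth of nesting. Its \emph{complexity} is the ordinal defined by
\[ c(T)=\omega^{c(U_1)}\oplus\dots\oplus\omega^{c(U_r)},\qquad c(S)=\omega^{c(T_1)}\oplus\dots\oplus\omega^{c(T_s)}.\]
Here $\oplus$ is the natural sum of ordinals, and an empty sum is $0$. Recall that $\oplus$ is commutative, associative and strictly increasing in each argument, that the ordinals less than $\omega^\alpha$ are closed under $\oplus$, and that $\alpha\leq\omega^\alpha$.

Conjugating all letters by an element of $G$ conjugates the value, and it preserves both complexity and reducedness. So tails can be moved past denominators. This gives the following two rules.
\begin{enumerate}
\item[(a)] The product of the values of two terms $T,T'$ is the value of a term of complexity $c(T)\oplus c(T')$.
\item[(b)] Let $x\neq0$ be the value of a sum $S$ and let $g$ be the tail of its first term. Then $xg^{-1}$ is the value of a reduced sum of complexity $c(S)$, and $x^{-1}$ is the value of a term of complexity $\omega^{c(S)}$.
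\end{enumerate}
In particular the values of sums form a division ring containing $\Q[G]$. So every element of $D$ is the value of a sum.

\begin{lemma}\label{lem:descent}
Let $H$, $\phi$ and $\cE$ be as above. Let $U$ be a reduced sum whose letters lie in $H$ but do not all lie in $\ker\phi$. Then every component of the value of $U$ is the value of a sum of complexity less than $c(U)$.
\end{lemma}

\begin{proof}
We call a reduced sum with letters in $H$ \emph{flat} if all of its letters lie in $\ker\phi$. The value of a flat sum lies in $\cE$. We argue by induction on the depth of nesting, and we begin with the denominators.

\begin{claim}
Let $V$ be a non-flat denominator of a term of $U$, with value $v$. Then every component of $v^{-1}$ is a finite sum of values of terms of complexity less than $\omega^{c(V)}$.
\end{claim}

Let $v=\sum_{i\geq e}v_i$ be the expansion into components, with $v_e\neq0$. By induction $v_i$ is the value of a sum $S_i$ with $c(S_i)<c(V)$. Any term $T'$ of $S_i$ satisfies
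\[ c(T')\leq\omega^{c(T')}\leq c(S_i)<c(V)\leq\omega^{c(V)}.\]
By (b) the element $v_e^{-1}$ is the value of a term of complexity $\omega^{c(S_e)}<\omega^{c(V)}$. The geometric series
\[ v^{-1}=\sum_{k\geq0}\Big(-v_e^{-1}\sum_{i>e}v_i\Big)^kv_e^{-1}\]
shows that each component of $v^{-1}$ is a finite signed sum of products of $v_e^{-1}$ and the $v_i$. We multiply out and apply (a). Since the ordinals below $\omega^{c(V)}$ are closed under $\oplus$, the claim follows.

Now let $T$ be a term of $U$. If $T$ has a non-flat denominator, then by the claim and by (a) each component of its value is a finite sum of values of terms of complexity less than $c(T)$. It is therefore the value of a sum of complexity less than $\omega^{c(T)}$. If all denominators of $T$ are flat, then its value lies in $\cE t^{\phi(g)}$, where $g$ is the tail of $T$. In this case each component is either the value of $T$ or zero.

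Adding up over the terms of $U$ we obtain the lemma, provided that some term has a non-flat denominator. Otherwise some term of $U$ has a tail outside of $\ker\phi$, whereas the first term has tail $1$. Each component is then the value of a proper subsum of $U$, and a proper subsum has smaller complexity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:intersection}]
Let $x\in\cA$ be the value of a sum $S$. We show that $x\in\Q[G]$ by transfinite induction on $c(S)$. We can assume that $x\neq0$, and by (b) we can assume that $S$ is reduced. Let $H$ be the subgroup generated by the letters of $S$. If $H$ is trivial, then $x\in\Q$. Otherwise we choose $\phi$, $t$ and $\cE$ as above. Then $x\in\cE(t)$, and some letter of $S$ lies outside of $\ker\phi$. By Lemmas~\ref{lem:components} and~\ref{lem:descent} the element $x$ is a finite sum of elements of $\cA$, each of which is the value of a sum of complexity less than $c(S)$. By induction these lie in $\Q[G]$.
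\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polyz}]
By Lemma~\ref{lem:virtual} we only have to deal with a residually poly-$\Z$ group $G$. Such a group is residually finite. Let $A$ be a finitely invertible matrix over $\Z[G]$. Its image over $\Z[G_j]$ is again finitely invertible, hence invertible by Lemma~\ref{lem:polycyclic}. So $A$ has an inverse with entries in $\cA$. A square matrix over the division ring $D$ that is invertible over $\cD$ is already invertible over $D$. Thus the entries of $A^{-1}$ lie in $D\cap\cA=\Q[G]$. By Lemma~\ref{lem:rational} the matrix $A$ is invertible over $\Z[G]$.
\end{proof}

\section{Proof of the main theorem}

\subsection{The implication $(1)\Rightarrow(2)$}\label{section:12}
Suppose that $\BS(m,n)$ has finitely detectable units. By Lemma~\ref{lem:rf} and Meskin's theorem we have $|m|=|n|$ or $|m|=1$ or $|n|=1$. Since $\BS(m,n)\cong\BS(n,m)\cong\BS(-m,-n)$, it remains to prove the following proposition.

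\begin{proposition}\label{prop:counter}
If $n$ is divisible by two distinct primes $p$ and $q$, then $\Phi_{pq}(a)\in\Z[\BS(1,n)]$ is finitely invertible, but it has no left inverse.
\end{proposition}

\begin{proof}
The elements $a$ and $a^n$ are conjugate, so in any finite quotient they have the same order. This order is therefore coprime to $n$. By Lemma~\ref{lem:twoprimes} the element $\Phi_{pq}(a)$ is finitely invertible. On the other hand $a$ has infinite order and the only units of $\Z[a^{\pm1}]$ are the elements $\pm a^j$. By Lemma~\ref{lem:subgroup} there is no left inverse.
\end{proof}

The same element works for Novikov rings. Let $G=\BS(1,n)$ and define $\psi\colon G\to\Z$ by $\psi(a)=0$ and $\psi(t)=1$. For every finite-index normal subgroup $H$ the element $\Phi_{pq}(a)$ is a unit in $\Z[G/(H\cap\ker\psi)]$, and thus in its Novikov completion. It is not a unit in the Novikov completion of $\Z[G]$ with respect to $\psi$, since the degree zero part of an inverse would be an inverse in $\Z[G]$.

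\subsection{The implication $(2)\Rightarrow(1)$}\label{section:21}
We treat the two cases in (2) separately.

\begin{proposition}\label{prop:unimodular}
If $|m|=|n|$, then $\BS(m,n)$ has finitely detectable units.
\end{proposition}

\begin{proof}
The infinite cyclic subgroup $\langle a^m\rangle$ is normal, and the quotient $(\Z/m\Z)*\Z$ is virtually free. We pick a free subgroup $F$ of finite index in the quotient that acts trivially on $\langle a^m\rangle$. Its preimage is isomorphic to $\Z\times F$, which is residually poly-$\Z$. Now apply Theorem~\ref{thm:polyz}.
\end{proof}

The other case is not covered by Theorem~\ref{thm:polyz}, because every homomorphism from $\Z[1/p]$ to a poly-$\Z$ group is trivial.

\begin{proposition}\label{prop:primepower}
Let $p$ be a prime and let $n=\pm p^e$ with $e\geq1$. Then $\BS(1,n)$ has finitely detectable units.
\end{proposition}

We write $G=\BS(1,n)=N\rtimes\langle t\rangle$, where $N\cong\Z[1/p]$ is the normal closure of $a$, and we put $R=\Q[N]$. The group $N$ is the increasing union of the cyclic groups generated by the elements $t^{-j}at^j$. Hence any finite subset of $R$ lies in a principal ideal domain $\Q[x^{\pm1}]$, where $x$ is a conjugate of $a$.

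A \emph{pencil} is a square matrix of the form $A_0+tA_1$, where $A_0$ and $A_1$ have entries in $R$. We call it \emph{nondegenerate} if $\det A_0\neq0$ and $\det A_1\neq0$. The proof of the proposition rests on the following normal form.

\begin{lemma}\label{lem:pencil}
Let $A$ be a $k\times k$-pencil. There are $P,Q\in\GL(k,R)$ such that $PAQ$ is block upper triangular with diagonal blocks
\[ (t^{\epsilon_1}f_1),\ \dots,\ (t^{\epsilon_s}f_s),\ B,\]
where $0\le s\le k$, $\epsilon_i\in\{0,1\}$, $f_i\in R$, and where $B$ is a nondegenerate pencil of size $k-s$.
\end{lemma}

\begin{proof}
Since $t$ normalizes $R$, multiplication by a matrix over $R$ on either side takes pencils to pencils. If $A=A_0+tA_1$ is nondegenerate there is nothing to do. Otherwise $\det A_{1-\epsilon}=0$ for some $\epsilon\in\{0,1\}$. Working over a principal ideal domain that contains the entries, we find $Q\in\GL(k,R)$ such that the first column of $A_{1-\epsilon}Q$ is zero. The first column of $AQ$ then equals $t^\epsilon v$ for a vector $v$ over $R$. Similarly we find $P'\in\GL(k,R)$ such that all entries of $P'v$ except possibly the first are zero. With $P=t^\epsilon P't^{-\epsilon}$ the first column of $PAQ$ is $t^\epsilon P'v$. We now proceed by induction with the lower right block of size $k-1$.
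\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:primepower}]
Let $A$ be a finitely invertible matrix over $\Z[G]$. By Lemma~\ref{lem:rational} it is enough to invert $A$ over $\Q[G]$.

We first linearize $A$ by Higman's trick \cite{Hi40}. After multiplying by a power of $t$ we have $A=\sum_{i=0}^dt^iA_i$ with matrices $A_i$ over $\Z[N]$. If $d\geq2$, then elementary row and column operations over $\Z[G]$ turn
\[ \begin{pmatrix}A&0\\0&I\end{pmatrix}\quad\mbox{into}\quad\begin{pmatrix}A-t^dA_d&-t^{d-1}I\\ tA_d&I\end{pmatrix}.\]
This lowers $d$, and it affects neither invertibility nor finite invertibility. So we can suppose that $A$ is a pencil, say of size $k$. We apply Lemma~\ref{lem:pencil} and write $B=B_0+tB_1$. We choose a conjugate $x$ of $a$ such that $\Q[x^{\pm1}]$ contains the $f_i$ and the entries of $P^{\pm1}$, $Q^{\pm1}$, $B_0$ and $B_1$.

Let $r\geq1$ be coprime to $p$ and let $V_r=\Z[y]/(y^r-1)$. We let $a$ act on $V_r$ by multiplication by $y$, and we let $t$ act by the ring automorphism $\sigma\colon y\mapsto y^n$. This defines an action of $G$, in which $x$ acts by multiplication by a generator of the cyclic group $\langle y\rangle$. Replacing $\sigma$ by $\lambda\sigma$, for an indeterminate $\lambda$, we get a representation $\rho_r$ of $G$ on $V_r\otimes\Z[\lambda^{\pm1}]$. We apply it to matrices entry by entry and we put
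\[ \delta_r(\lambda)=\det\rho_r(A)\in\Z[\lambda^{\pm1}].\]
Every maximal ideal of $\Z[\lambda^{\pm1}]$ has a finite residue field. The reduction of $\rho_r$ modulo such an ideal thus factors through a finite quotient of $G$, so it sends $A$ to an invertible matrix. It follows that $\delta_r$ lies in no maximal ideal. In other words,
\begin{equation}\label{equ:unit}
\delta_r(\lambda)=\pm\lambda^{j}\quad\mbox{for some $j\in\Z$ that depends on $r$.}
\end{equation}

\begin{claim}
The block $B$ is empty, that is, $s=k$.
\end{claim}

As in Friedl--Nagel's construction of acyclic representations \cite{FN14}, we use roots of unity that avoid the zeros of finitely many polynomials. Since $\det B_0$ and $\det B_1$ are non-zero elements of $\Q[x^{\pm1}]$, there is a prime $r\neq p$ such that neither vanishes at a primitive $r$-th root of unity. The decomposition $V_r\otimes\Q=\Q\oplus W$, with $W=\Q[y]/(\Phi_r(y))$, is $G$-invariant. By our choice of $r$ both $B_0$ and $\sigma B_1$ act invertibly on $W^{k-s}$. Hence the determinant of $B_0+\lambda\sigma B_1$ on $W^{k-s}$ is a polynomial in $\lambda$ of degree $(k-s)(r-1)$ with non-zero constant term. By the block triangular form it divides $\delta_r$ in $\Q[\lambda^{\pm1}]$. In view of (\ref{equ:unit}) its degree is zero, which proves the claim.

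Now we consider
\[ F=\frac{f_1\cdots f_k}{\det P\cdot\det Q}\in\Q[x^{\pm1}].\]
Let $r$ be coprime to $p$. The eigenvalues of $x$ on $V_r\otimes\C$ are the $r$-th roots of unity, each occurring once. So any square matrix $X$ over $\Q[x^{\pm1}]$ satisfies $\det\rho_r(X)=\prod_{\zeta^r=1}(\det X)(\zeta)$. Furthermore $\sigma$ permutes a basis of $V_r$, so $\det\sigma=\pm1$. Setting $\lambda=1$ and using the triangular form of $PAQ$ together with (\ref{equ:unit}) we obtain
\[ \prod_{\zeta^r=1}F(\zeta)=\pm\delta_r(1)=\pm1.\]
Lemma~\ref{lem:oneprime} shows that $F$ is a unit of $\Q[x^{\pm1}]$. Then each $f_i$ is a unit as well. Thus $PAQ$ is upper triangular with units on the diagonal, and $A$ is invertible over $\Q[G]$.
\end{proof}

Propositions~\ref{prop:counter}, \ref{prop:unimodular} and~\ref{prop:primepower} complete the proof of Theorem~\ref{mainthm}.

\section{Manifolds that do not fiber}\label{section:fiber}
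We convert the element of Proposition~\ref{prop:counter} into a manifold by the handle construction that is familiar from the realization of Whitehead torsion.

\begin{proof}[Proof of Corollary~\ref{cor:fiber}]
We write $G=\BS(1,6)$, $\pi=G\times\Z$ and $u=1-a+a^2$. Let $X$ be a closed orientable smooth $(d-1)$-manifold with fundamental group $G$, and let $M_0=X\times S^1$. We attach a trivial $2$-handle to $M_0\times[0,1]$. The new boundary component is $M_0\#(S^2\times S^{d-2})$. In its second homotopy group consider the class $u\cdot[S^2\times\mathrm{pt}]$. It is represented by an embedded sphere, whose normal bundle is trivial because $w_2$ vanishes on this class. We attach a $3$-handle along this sphere. The result is a cobordism $W$ from $M_0$ to a closed orientable manifold $M$.

We have $\pi_1(W)=\pi$. The relative chain complex $C_*(\widetilde W,\widetilde{M}_0)$ of universal covers is $\Z[\pi]\to\Z[\pi]$, in degrees $3$ and $2$, with differential given by right multiplication by $u$. Seen from $M$, the cobordism has handles of index $d-2$ and $d-1$. Their incidence number is $1-a^{-1}+a^{-2}=a^{-2}u$, up to sign and multiplication by group elements. Since $d-2\geq4$, the inclusion induces isomorphisms $\pi_1(M)\cong\pi$ and $H_2(\widetilde M)\cong H_2(\widetilde W)$.

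Let $\Gamma$ be a finite-index subgroup of $\ker\phi=G$. We indicate the corresponding covers by a subscript. The group $G$ acts on $\Gamma\backslash\pi=(\Gamma\backslash G)\times\Z$ through a finite quotient. By Proposition~\ref{prop:counter} the element $u$ therefore acts invertibly on $\Z[\Gamma\backslash\pi]$. Hence both relative chain complexes become acyclic, and
\[ H_*(M_\Gamma)\cong H_*(W_\Gamma)\cong H_*(X_\Gamma\times\R).\]
As $X_\Gamma$ is compact, this proves (1).

Since $H_1(\widetilde M_0)=0$, the module $H_2(\widetilde M)\cong H_2(\widetilde W)$ maps onto
\[ H_2(\widetilde W,\widetilde M_0)=\Z[\pi]/\Z[\pi]u.\]
As a $\Z[G]$-module the latter is a direct sum of infinitely many copies of $\Z[G]/\Z[G]u$, which is non-zero by Proposition~\ref{prop:counter}. So $H_2(\widetilde M)$ is not finitely generated over $\Z[G]$. If $\phi$ were induced by a fibration, then the infinite cyclic cover would be homotopy equivalent to a finite complex $Y$ with fundamental group $G$. The presentation complex of $G$ is finite and aspherical, so by Schanuel's lemma the module of cellular $2$-cycles of $\widetilde Y$ would be finitely generated. The same would then be true of $H_2(\widetilde Y)\cong H_2(\widetilde M)$. This contradiction proves (2).
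\end{proof}

\end{document}
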